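\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\lt}{L}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Q}{{\sf Q}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sh}{\mathsf{h}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Consistency in modular lattices]{On the consistency problem for
modular lattices: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjunction of equations is consistent in a class of algebraic
structures if it has a non-trivial solution in one of them. Herrmann,
Tsukamoto, and Ziegler (2016) proved consistency undecidable for
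sufficiently rich classes of modular lattices, by means of von Neumann
coordinates and the theorems of Adyan--Rabin and Bridson--Wilton. We give
a short proof which uses none of these and starts from two-counter
machines. One reduction covers all classes of modular lattices whose
quasi-variety contains subspace lattices of arbitrarily large dimension,
with no assumption on finiteness or characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Call an assignment of variables in an algebraic structure \emph{trivial}
if its values lie in a one-element subalgebra. The \emph{consistency
problem} for a class $\mc{C}$ is to recognize the finite conjunctions of
equations which are satisfied by a non-trivial assignment in a member of
$\mc{C}$. Herrmann, Tsukamoto, and Ziegler \cite[Theorem 8]{htz} proved it
unsolvable for two kinds of classes of modular lattices. In the first, the
quasi-variety generated by $\mc{C}$ contains the subspace lattice $\lt(V)$
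of an infinite dimensional vector space. In the second, it contains enough
$\lt(V)$ of finite dimension and lies within the quasi-variety generated
by the finite modular lattices.

Their proof constructs the coordinate group of a von Neumann $4$-frame and
combines it with fixed point free representations. It then appeals to the
unsolvability of the triviality problem for groups (Adyan \cite{adyan},
Rabin \cite{rabin}) in the first case, and for finite groups (Bridson and
Wilton \cite{bw}) in the second. The latter theorem rests, in turn, on
Slobodskoi's theorem \cite{slo} and on work of Wise on omnipotence and
residual finiteness. Later accounts \cite{fin,eq} refer to this proof, and
we know of no other.

The proof given here quotes only the undecidability of the behavior of
two-counter machines. In Section~\ref{alg} we translate a machine into a
group presentation and a word $w$. If the machine rejects, $w$ is trivial;
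if it accepts, $w$ has order $2$ in a finite group. The first half of the
translation, leading to monoids, is a known result of Gurevich and Lewis
\cite{gur,gl}, based on Post's encoding \cite{post}. The second half uses
the Steinberg relations between elementary matrices. That finitely many of
these suffice, thanks to a spare index, is an idea from the finite
presentations of Steinberg groups, cf.\ Rehmann and Soul\'e \cite{rs} and
Krsti\'c and McCool \cite{km}. Both halves are proved in full.

In Section~\ref{persp} we let the group act on an interval of the lattice
by perspectivities. Its elements are then permutations, so there are no
group axioms to verify. We require the top of the interval to be the
direct sum of an element and its image under $w$. This forces the interval
to collapse if $w=1$, and it can be achieved in the regular representation
if $w$ has order $2$. It is this requirement which makes the triviality
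problems for groups unnecessary. The underlying configuration is Dowling's
triangle \cite{dow}. Closest to our use of it is the work of K\"uhne and
Yashfe \cite{ky} on matroids, where it encodes the word problem for finite
groups in subspace arrangements, also by way of regular representations. A
distinguished involution plays a similar part in Slofstra's work \cite{slof}
on non-local games.

Section~\ref{cons} concludes that the consistency problem is unsolvable as
soon as the quasi-variety contains $\lt(V)$ of arbitrarily large
dimension. This includes both cases of \cite[Theorem 8]{htz}.

\section{Monoids and groups}\label{alg}

Maps are written on the right. A \emph{table} consists of a finite set
$S$, an element $e\in S$, and a set $T\subseteq S^3$ containing $(e,s,s)$
and $(s,e,s)$ for all $s\in S$. A \emph{realization} of the table in a
monoid or group is a map $s\mapsto\bar s$ such that $\bar e=1$ and
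$\bar r\bar s=\bar t$ for all $(r,s,t)\in T$.

A finite monoid presentation, with finitely many distinguished words, is
turned into a table as follows. Let $S$ consist of the empty word $e$, the
generators, and all factors of the distinguished words and of the sides of
the relations. Let $T$ consist of all triples $(r,s,rs)$ in $S^3$ and of
the triples $(r,e,t)$ where $r=t$ is a relation. The realizations are
given precisely by the assignments of the generators which satisfy the
relations. The same applies to group presentations and realizations in
groups, once each $x^{-1}$ is treated as a generator with the relation
$xx^{-1}=e$.

A \emph{machine} has two counters and finitely many states, among them an
initial state $q_0$ and two halting states, one \emph{accepting} and one
\emph{rejecting}. The rejecting state is denoted by $o$. The configuration
with state $q$ and counter values $m,n$ is written as the word
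$\sh\sa^mq\sbb^n\sh$. Each non-halting state $q$ has exactly one
instruction, which is a set of rewriting rules of one of the forms
\begin{gather*}
\{q\to\sa q'\},\qquad \{\sa q\to q',\ \sh q\to\sh q''\},\\
\{q\to q'\sbb\},\qquad \{q\sbb\to q',\ q\sh\to q''\sh\}.
\end{gather*}
The machine \emph{accepts} or \emph{rejects} if its computation from
$p=\sh q_0\sh$ reaches the respective state. Such machines effectively
simulate Turing machines (Minsky \cite[Chapter 14]{minsky}), and the
Turing machines halting with output $0$ are recursively inseparable from
those halting with output $1$. Thus one has the following.

\begin{fact}\label{machine}
No recursive set of machines contains all machines that accept and none
that reject.
\end{fact}

\begin{lemma}\label{monoid}
From a machine one can compute a table with elements $p,o\in S$ such that
the following hold.
\begin{enumerate}
\item If the machine rejects, then $\bar p=\bar o$ for every realization
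in a monoid.
\item If the machine accepts, then $\bar p\ne\bar o$ for some realization
in a finite monoid.
\end{enumerate}
\end{lemma}

\begin{proof}
As generators take the states, the letters $\sa,\sbb,\sh$, and a letter
$\scc$ which counts steps. For each rule $\lambda\to\rho$ and each
generator $x$ impose
\[ \lambda=\rho\scc,\qquad \scc x=x\scc,\qquad ox=o=xo, \]
and form the table with distinguished words $p$ and $o$. If the machine
rejects, the relations turn $p$ into a word containing $o$, and then into
$o$.

Suppose that the machine reaches the accepting configuration $f$ after $N$
steps. Let $W$ be the set of words which, for some $k\le N$, contain
exactly $k$ letters $\scc$ and, after deletion of these, can be rewritten
into $f$ in exactly $N-k$ steps. Then $p\in W$, and $W$ is finite since a
step changes the length by at most $1$. Steps preserve the number of state
letters. A word with a single state letter admits at most one step, and
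none if the state is halting. Hence no member of $W$ contains $o$, and
$\alpha\lambda\beta\in W$ if and only if $\alpha\rho\scc\beta\in W$, for
all rules $\lambda\to\rho$ and words $\alpha,\beta$. So all our relations
hold modulo the congruence on words given by
\[ \sigma\sim\tau\quad\text{iff}\quad
 \forall\alpha,\beta.\ (\alpha\sigma\beta\in W\Leftrightarrow
 \alpha\tau\beta\in W). \]
The quotient monoid is finite, since the words which are not factors of
members of $W$ form a single class. Finally, $p\not\sim o$ because
$p\in W$ and $o\notin W$.
\end{proof}

In a group, put $[x,y]=xyx^{-1}y^{-1}$.

\begin{fact}\label{comm}
If $x$ commutes with $z$, and $[y,z]$ commutes with both $z$ and $[x,y]$,
then $[[x,y],z]=[x,[y,z]]$.
\end{fact}

\begin{proof}
With $m=[x,y]$ and $n=[y,z]$ one has
$xnx^{-1}=[my,z]=mnzm^{-1}z^{-1}=[m,z]n$.
\end{proof}

\begin{lemma}\label{group}
From a machine one can compute a table with an element $w\in S$ such that
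the following hold.
\begin{enumerate}
\item If the machine rejects, then $\bar w=1$ for every realization in a
group.
\item If the machine accepts, then $\bar w$ has order $2$ for some
realization in a finite group.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to give a finite group presentation and a word $w$. Start with
the table $(S,e,T)$ of Lemma~\ref{monoid} and let indices range over
$\{1,2,3,4\}$. The generators are $g_i$ and $s_{ij}$, where $s\in S$ and
$i\ne j$. Call a quadruple $v=(v_1,v_2,v_3,v_4)$ of group elements a
\emph{row} if, for all $s\in S$,
\[ [v_i,e_{ij}]=v_j\quad\text{and}\quad [v_i,s_{jk}]=1
   \qquad(i\ne j,\ j\ne k). \]
The relations state that $g=(g_1,g_2,g_3,g_4)$ is a row and that
\begin{align}
[r_{ij},s_{kl}]&=1 &&\text{for $r,s\in S$, $j\ne k$, $i\ne l$},
\label{st1}\\
[r_{ij},s_{jk}]&=t_{ik} &&\text{for $(r,s,t)\in T$ and distinct $i,j,k$}.
\label{st2}
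\end{align}
Put $w=[g_1,p_{12}][g_1,o_{12}]^{-1}$.

(i) Assume the relations hold in some group. We shall realize $(S,e,T)$ by
self-maps of the set of rows. Let $v$ be a row, $(r,s,t)\in T$, and
$i,j,k$ distinct. Since $s_{jk}$ commutes with $v_i$ and with $t_{ik}$,
Fact~\ref{comm} and \eqref{st2} give
\begin{equation}\label{assoc}
[[v_i,r_{ij}],s_{jk}]=[v_i,t_{ik}]
\quad\text{if $[v_i,r_{ij}]$ commutes with $t_{ik}$.}
\end{equation}
For the triple $(e,s,s)$ the proviso holds because $v$ is a row, and we
obtain $[v_j,s_{jk}]=[v_i,s_{ik}]$. So we may define a quadruple $vs$ by
\[ (vs)_k=[v_i,s_{ik}]\qquad\text{for any } i\ne k. \]
Next, $(vr)_j$ commutes with $s_{kl}$ whenever $r,s\in S$ and $j\ne k$.
Indeed, choose $i\notin\{j,k,l\}$; then $(vr)_j=[v_i,r_{ij}]$, and both
$v_i$ and $r_{ij}$ commute with $s_{kl}$. In particular, the proviso in
\eqref{assoc} always holds, whence
\[ [(vr)_j,s_{jk}]=(vt)_k\qquad\text{for $(r,s,t)\in T$ and $j\ne k$.} \]
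For the triple $(r,e,r)$ this completes the proof that $vr$ is a row. For
an arbitrary triple it then reads $(vr)s=vt$. As $ve=v$, the maps
$v\mapsto vs$ form a realization. If the machine rejects,
Lemma~\ref{monoid}(i) yields $gp=go$, and so $w=1$.

(ii) Take a realization in a finite monoid $M$ with $\bar p\ne\bar o$, and
let $R$ be the monoid algebra of $M$ over the two-element field. In the
finite group $\GL_5(R)$, with indices $0,\dots,4$, let $E_{ij}(\alpha)$ be
the elementary matrix with off-diagonal entry $\alpha$ at $(i,j)$. Matrix
multiplication shows that $E_{ij}(\alpha)$ and $E_{kl}(\beta)$ commute if
$j\ne k$ and $i\ne l$, and that
$[E_{ij}(\alpha),E_{jk}(\beta)]=E_{ik}(\alpha\beta)$ for distinct $i,j,k$.
Hence $s_{ij}\mapsto E_{ij}(\bar s)$ and $g_i\mapsto E_{0i}(1)$ satisfy
all relations. The value of $w$ is $E_{02}(\bar p-\bar o)$, which has
order $2$.
\end{proof}

\section{Perspectivities in modular lattices}\label{persp}

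Joins and meets are denoted by $+$ and $\cap$, and bounds by $0$ and $1$.
The notation $a\oplus b=c$ abbreviates the two equations $a+b=c$ and
$a\cap b=0$. Vector spaces are over arbitrary division rings. In a bounded
modular lattice, call $x$ an \emph{axis} from $a$ to $b$ if
\[ a+x=b+x\quad\text{and}\quad a\cap x=b\cap x=0. \]
The associated \emph{perspectivity} $\hat x\colon[0,a]\to[0,b]$ between
intervals is given by $v\hat x=(v+x)\cap b$. The following is classical,
cf.\ \cite{neu}.

\begin{fact}\label{axis}
Perspectivities are bijective. If $x$, $y$, $z$ are axes from $a$ to $b$,
from $b$ to $c$, and from $a$ to $c$, respectively, and if
$(x+y+z)\cap c=0$, then $\hat x\hat y=\hat z$.
\end{fact}

\begin{proof}
For $v\le a$, modularity gives $v\hat x+x=(v+x)\cap(b+x)=v+x$, and then
$(v\hat x+x)\cap a=v+(x\cap a)=v$. By symmetry in $a$ and $b$, the map
$\hat x$ is bijective. With $m=x+y+z$, the first identity, applied to each
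of the three axes, yields $v\hat x\hat y+m=v+m=v\hat z+m$. Now meet with
$c$, using that $(v'+m)\cap c=v'+(m\cap c)=v'$ for $v'\le c$.
\end{proof}

Given a table and $w\in S$, let $\phi$ be the conjunction of the following
bounded lattice equations in the variables $a,b,c,d,d',u$ and
$x_s,y_s,z_s$ $(s\in S)$.
\begin{itemize}
\item[(A)] $x_s$, $y_s$, $z_s$ are axes from $a$ to $b$, from $b$ to $c$,
and from $a$ to $c$, respectively, for all $s\in S$.
\item[(B)] $(x_r+y_s+z_t)\cap c=0$ for all $(r,s,t)\in T$.
\item[(C)] $u+a=a$ and $u\hat x_e\oplus u\hat x_w=b$.
\item[(D)] $a+b+c+d=1=a+b+c+d'$ and $d\cap d'=0$.
\end{itemize}
Here, $u\hat x_s$ stands for the term $(u+x_s)\cap b$. The variables $d$
and $d'$ only serve to avoid a divisibility condition on dimensions.

\begin{lemma}\label{lattice}
For any table and $w\in S$ the following hold.
\begin{enumerate}
\item If $\phi$ is satisfiable in a (finite) bounded modular lattice with
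$0\ne1$, then $\bar w\ne1$ for some realization in a (finite) group.
\item If $\bar w$ has order $2$ for a realization in the group $G$, then
$\phi$ is satisfiable in every $\lt(V)$ with $\dim V\ge3|G|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Fact~\ref{axis}, each $\bar s=\hat x_s\hat x_e^{-1}$ is a
permutation of $[0,a]$, and $\hat x_r\hat y_s=\hat z_t$ for
$(r,s,t)\in T$. In particular,
$\hat x_s\hat y_e=\hat z_s=\hat x_e\hat y_s$ for all $s$. For
$(r,s,t)\in T$ it follows that
\[ \bar r\bar s\,\hat z_e=\hat x_r\hat x_e^{-1}\hat x_s\hat y_e
 =\hat x_r\hat y_s=\hat z_t=\hat x_t\hat y_e=\bar t\,\hat z_e. \]
So $s\mapsto\bar s$ is a realization in the symmetric group on $[0,a]$.
Suppose $\bar w=1$. Then $u\hat x_e=u\hat x_w$, and (C) gives $b=0$. Now
(A) gives $a=c=0$, and (D) gives $1=d\cap d'=0$, a contradiction.

(ii) Let $\Omega$ be a disjoint union of copies of $G$, on which $G$ acts
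by right multiplication, such that $3|\Omega|\le\dim V\le6|\Omega|$. (Take
$\lfloor\dim V/(3|G|)\rfloor$ copies if $\dim V$ is finite, and $\dim V$
copies otherwise.) Then $V$ has a basis which is the disjoint union of a
set $B=\{\omega_1,\omega_2,\omega_3\mid\omega\in\Omega\}$, made of three
copies of $\Omega$, and a set $B'$ with an injection
$\iota\colon B'\to B$. With $\omega$ ranging over $\Omega$, form the spans
\begin{gather*}
a=\langle\omega_1\rangle,\qquad b=\langle\omega_2\rangle,\qquad
c=\langle\omega_3\rangle,\\
x_s=\langle\omega_1-(\omega\bar s)_2\rangle,\quad
y_s=\langle\omega_2-(\omega\bar s)_3\rangle,\quad
z_s=\langle\omega_1-(\omega\bar s)_3\rangle.
\end{gather*}
The last three are graphs of linear isomorphisms, so (A) holds. For
$(r,s,t)\in T$, the linear map $a+b+c\to c$ given by
\[ \omega_1\mapsto(\omega\bar t)_3,\qquad
   \omega_2\mapsto(\omega\bar s)_3,\qquad \omega_3\mapsto\omega_3 \]
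vanishes on $x_r$, $y_s$, and $z_t$ and is the identity on $c$. This
proves (B). Every orbit of $\bar w$ on $\Omega$ has two points. Let $U$
consist of one point from each, and put
$u=\langle\omega_1\mid\omega\in U\rangle$. Then
$u\hat x_s=\langle\omega_2\mid\omega\in U\bar s\rangle$, and (C) holds
since $\Omega$ is the disjoint union of $U$ and $U\bar w$. Finally, (D)
holds with $d=\langle B'\rangle$ and
$d'=\langle\beta+\beta\iota\mid\beta\in B'\rangle$.
\end{proof}

\section{Consistency in modular lattices}\label{cons}

Let $\Q\mc{C}$ be the quasi-variety generated by $\mc{C}$, that is, the
class of all structures which satisfy every quasi-identity true in
$\mc{C}$. An \emph{expansion} of $\mc{C}$ is obtained by equipping its
members with further operations. We need a single richness condition.
\begin{itemize}
\item[(R)] For each $n<\aleph_0$, the class $\Q\mc{C}$ contains some
$\lt(V)$ with $\dim V\ge n$.
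\end{itemize}
In \cite[Theorem 8]{htz}, one of the following is assumed.
\begin{itemize}
\item[(I)] $\Q\mc{C}$ contains some $\lt(V)$ with $\dim V$ infinite.
\item[(II)] For each $0<d<\aleph_0$, the class $\Q\mc{C}$ contains some
$\lt(V)$ with $\dim V=4d$ and characteristic not dividing $d+1$.
\end{itemize}
In case (II) it is also assumed there that $\mc{C}\subseteq\Q\mc{M}_f$,
where $\mc{M}_f$ is the class of finite modular lattices. Each of (I) and
(II) implies (R), so that theorem is contained in the next one.

\begin{theorem}\label{main}
Let $\mc{C}$ be a class of modular lattices, with or without bounds as
constants, which satisfies \textup{(R)}. Then $\mc{C}$ has unsolvable
consistency problem. If the bounds are constants, so has every expansion
of $\mc{C}$.
\end{theorem}

\begin{proof}
Given a machine, compute the table and the element $w$ of
Lemma~\ref{group}, and from these the conjunction $\phi$. If the language
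has no bounds, read $0$ and $1$ as two more variables and add equations
stating $0\le\xi\le1$ for every variable $\xi$; a satisfying assignment
then lies in the bounded modular lattice $[0,1]$. In either language, and
in any expansion of the bounded one, a satisfying assignment is trivial
precisely if $0=1$.

If the machine rejects, $\phi$ implies $0=1$ in all modular lattices, by
Lemmas \ref{group}(i) and \ref{lattice}(i). If it accepts, then by Lemmas
\ref{group}(ii) and \ref{lattice}(ii) the quasi-identity
$\phi\Rightarrow0=1$ fails in every $\lt(V)$ whose dimension exceeds a
certain finite bound. By (R) it fails in a member of $\Q\mc{C}$, hence in
a member of $\mc{C}$. An algorithm for consistency would therefore
separate the accepting from the rejecting machines, contrary to
Fact~\ref{machine}.
\end{proof}

\begin{corollary}
For any division ring $F$, the class of all $\lt(F^n)$, $n<\aleph_0$, has
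unsolvable consistency problem. So has the class of subspace ortholattices
of finite dimensional real, respectively complex, Hilbert spaces.
\end{corollary}

We close with a shortcut for readers who prefer to quote the unsolvability
of the word problem for groups (Novikov \cite{nov}, Boone \cite{boone})
and for finite groups (Slobodskoi \cite{slo}). These theorems say that one
cannot decide, given a finitely presented group and a word $v$, whether
$v\ne1$ in the group, respectively in some finite quotient. With them, the
two cases of \cite[Theorem 8]{htz} follow from Section~\ref{persp} without
Lemmas \ref{monoid} and \ref{group}. Add a generator $j$ and put
$w=[v,j]$. Then $v=1$ implies $w=1$. If $v\ne1$ in a countable (finite)
quotient $G$, then $w$ has order $2$ in the countable (finite) restricted
wreath product $\mathbb{Z}_2\wr G$, with $j$ generating one of the copies
of $\mathbb{Z}_2$. By Lemma~\ref{lattice}, under (I) the conjunction
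$\phi$ is consistent in $\mc{C}$ if and only if $v\ne1$ in the group.
Under (II) and $\mc{C}\subseteq\Q\mc{M}_f$, it is consistent if and only
if $v\ne1$ in some finite quotient.

\end{document}
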